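\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\E}[1]{\mathbb{E}\left(#1\right)}
\newcommand{\EG}[1]{\mathbb{E}_G\left(#1\right)}
\newcommand{\Prob}[1]{\Pr\left\{#1\right\}}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\indG}{\mathbf{1}_{\GG}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof for the cover time of a biased random walk on a random cubic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper, Frieze and Johansson proved that a random walk which takes an unvisited edge whenever it can covers the vertices of a random cubic graph in expected time $\approx n\log n$, and the edges in expected time $\approx\frac32n\log n$. We give a short proof of their theorem. It applies to all partial cover times at once, and has a smaller error term.
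\end{abstract}

\section{Introduction}
A simple random walk needs about $2n\log n$ steps to visit every vertex of a random cubic graph, see Cooper and Frieze \cite{CFreg}. Cooper, Frieze and Johansson \cite{CFJ} showed that giving priority to unused edges halves this time. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Walks that prefer unvisited edges}
The walk was introduced by Orenshtein and Shinkar \cite{OS} and by Berenbrink, Cooper and Friedetzky \cite{BCF}. On a random $d$-regular graph its behaviour depends on the parity of $d$. For even $d\ge4$ the vertex cover time is linear \cite{BCF}, and is asymptotic to $dn/2$ \cite{CFnet}. The case $d=3$ was settled in \cite{CFJ}, and Johansson \cite{J} extended the method to obtain $\frac1{d-2}n\log n$ for every odd $d\geq3$.

The proofs in \cite{CFJ,J} are the only earlier ones that we know. Both rest on the fact that, late in the process, most unvisited edges are far from each other. To show this they distribute the vertices having one unvisited edge over the once-visited edges by a P\'olya urn. That needs a lower bound on the number of once-visited edges, which \cite{CFJ} derives from a recursion for moment generating functions. Hitting times are then estimated in contracted graphs, over several ranges of time. A further argument passes from the average over all graphs to almost every graph.

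\subsection{Our results}
Let $G$ be a cubic graph on $[n]$, where $n$ is even. The \emph{biased random walk} begins at a vertex $v_0$, with every edge red. Each step uses a uniformly random red edge at the current vertex, or a uniformly random edge there if none is red. An edge turns blue when it is crossed. The vertex $v_0$ may be fixed in advance or, as in \cite{CFJ}, uniformly random. Write $C_V(s)$ for the number of steps needed to visit $s$ vertices, $C_E(t)$ for the number needed to cross $t$ distinct edges, and $\mathbb{E}_G$ for expectation over the walk with $G$ held fixed.

\begin{theorem}\label{thm:main}
Let $\omega\to\infty$ arbitrarily slowly, and let $G$ be a uniformly random cubic graph on $[n]$. With high probability (w.h.p.), $G$ is connected and, for all $1\le s\le n$ and $1\le t\le 3n/2$,
\begin{align}
\EG{C_V(s)}&=n\log\bfrac{n}{n-s+1}+O\big(\omega n\sqrt{\log n}\big),\label{eq:V}\\
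\EG{C_E(t)}&=\frac32n\log\bfrac{3n}{3n-2t+1}+O\big(\omega n\sqrt{\log n}\big).\label{eq:E}
\end{align}
This also holds when $G$ is the random cubic configuration multigraph.
\end{theorem}

Taking $\omega=\log\log n$ gives the main theorem of \cite{CFJ}. That theorem treats $s\ge n-n/\log n$ and $t\ge(1-\log^{-2}n)\frac{3n}2$, with an error $\pm\varepsilon$ in the leading constants and an additive error $o(n\log n)$.

\begin{corollary}[\cite{CFJ}]
W.h.p.\ the expected vertex and edge cover times of $G$ are $(1+o(1))n\log n$ and $(\frac32+o(1))n\log n$.
\end{corollary}

There are two main simplifications. First, we express the waiting time for a new edge through the Green function of $G$. The errors are then bounded by the decrements of a single decreasing quantity. Second, we show that red edges are far apart by \emph{deleting} a once-visited vertex from the walk. This compares the number of crowded red edges directly with the number of unvisited vertices, and needs only a first moment.

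Several ingredients come from earlier work. The division of the walk into stretches of simple random walk, and the observation that these start at different vertices, are in \cite{OS}. The expected number of unvisited vertices is computed in \cite{CFJ}. Our deletion is a switching (see \cite{W}), and is a variant of the transposition in \cite{CFJ}, which moves a once-visited vertex to another edge. The use of Green functions for hitting times is classical, see \cite[Chapter 2]{AF}. Apart from textbook probability, we quote only parts (i) and (ii) of Lemma \ref{lem:graph}, both of which are also used in \cite{CFJ}.

\section{Outline proof of Theorem \ref{thm:main}}
We work in the configuration model. Every vertex $v$ has a set $\PP(v)$ of three points, and the $m=3n/2$ edges of $G$ are the pairs of a uniformly random perfect matching of the $3n$ points. A point has the colour of its edge. The walk leaves $v$ through a uniformly random red point of $\PP(v)$, or a uniformly random point of $\PP(v)$ if none is red. The symbols $\Pr$ and $\mathbb E$ refer to the graph and the walk together. Our bounds on expectations are the same for every $v_0$, so we treat $v_0$ as fixed when proving them.

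\emph{Time} $t$ is the moment just after step $C_E(t)$, where $C_E(0)=0$. We use the following notation.
\begin{itemize}
\item $r=m-t$ always denotes the number of red edges at time $t$.
\item $W(t)=(x_1,\dots,x_{2k})$, with $k=C_E(t)$, is the walk up to time $t$. Step $i$ leaves through the point $x_{2i-1}$ and arrives through $x_{2i}$.
\item The $t$th new edge is crossed from vertex $a_t$ to vertex $b_t$, and $b_0=v_0$.
\item $d_t(v)$ is the number of red points of $v$, and $S(t)=\{v:d_t(v)>0\}$. Thus $\sum_vd_t(v)=2r$.
\item $U(t)$ is the number of unvisited vertices.
\end{itemize}
If $G$ is disconnected then time $t$ may never be reached. Anything counted at time $t$ is then taken to be zero.

Let $P$ be the transition matrix of the simple random walk on $G$. Put $\lambda=0.99$, and let $\GG$ be the event that all eigenvalues of $P$ except the largest, counted with multiplicity, have absolute value at most $\lambda$. On $\GG$ the graph is connected. Let $H_S(v)$ be the expected time for the simple random walk from $v$ to hit $S$, so that $H_S=0$ on $S$.

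After time $t$, the biased walk moves as a simple random walk from $b_t$ until it hits $S(t)$. It does so at $a_{t+1}$, and its next step crosses a new edge. Hence
\begin{equation}\label{eq:increment}
\EG{C_E(t+1)-C_E(t)\mid W(t)}=1+h_t,\qquad\text{where } h_t=H_{S(t)}(b_t).
\end{equation}
The main lemma says that $h_t$ may be replaced by the waiting time of a coupon collector.

\begin{lemma}\label{lem:edges}
Let $\displaystyle A=\sum_{t=0}^{m-1}\Big|h_t-\frac m{m-t}\Big|$. Then $\E{\indG A}=O(n\sqrt{\log n})$.
\end{lemma}

Let $\tau_s=\min\{t:U(t)=n-s\}$. A new vertex can only be reached along a new edge, so $C_V(s)=C_E(\tau_s)$.

\begin{lemma}\label{lem:vertices}
Let $\displaystyle B=\max_{1\le s\le n}\Big|\sum_{t<\tau_s}\frac m{m-t}-n\log\frac n{n-s+1}\Big|$. Then $\E{\indG B}=O(n)$.
\end{lemma}

The theorem follows quickly from these two lemmas, which are proved in Section \ref{sec:cover}.

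\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\GG$ holds. If $\tau\le m$ is a stopping time for $(W(t))$, then \eqref{eq:increment} gives $\EG{C_E(\tau)}=\EG{\sum_{j<\tau}(1+h_j)}$. Therefore
\[
\left|\EG{C_E(\tau)}-\EG{\sum_{j<\tau}\frac m{m-j}}\right|\le m+\EG{A}.
\]
Take $\tau=\tau_s$, and then $\tau=t$, noting that $\sum_{j<t}\frac m{m-j}=m\log\frac{3n}{3n-2t+1}+O(n)$. We see that all the errors in \eqref{eq:V} and \eqref{eq:E} are at most $\EG{A+B}+O(n)$. By Lemmas \ref{lem:edges} and \ref{lem:vertices} and Markov's inequality,
\[
\Prob{\GG\text{ holds and }\EG{A+B}>\omega n\sqrt{\log n}}=O(1/\omega).
\]
By Lemma \ref{lem:graph}(i) below, $\GG$ holds w.h.p., and this proves the theorem for the multigraph. By Lemma \ref{lem:graph}(ii), it remains true when we condition on $G$ being simple.
\end{proof}

\section{Properties of random cubic graphs}
The \emph{$L$-ball} of a vertex is the subgraph induced by the vertices within distance $L$ of it. Loops and double edges count as cycles.

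\begin{lemma}\label{lem:graph}
The cubic configuration multigraph has the following properties.
\begin{enumerate}[(i)]
\item $\GG$ holds w.h.p.
\item $G$ is simple with probability $e^{-2}+o(1)$, and given this it is a uniformly random cubic graph.
\item If $1\le2^L\le\sqrt n$, then the number $Z_L$ of vertices whose $L$-ball contains a cycle satisfies $\E{Z_L}=O(4^L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Friedman's theorem \cite{F}, which w.h.p.\ bounds the absolute values of the eigenvalues in question by $2\sqrt2/3+o(1)$. See \cite[Section 2.2]{B} for the configuration model. For (ii) see \cite{W}. For (iii), expose the ball of a given vertex in breadth-first order. This reveals $O(2^L)$ pairs, and each leads to a vertex already found with probability $O(2^L/n)$.
\end{proof}

For real functions on $[n]$ write $\ip fg=\sum_vf(v)g(v)$, $\|f\|^2=\ip ff$ and $\bar f=\frac1n\sum_vf(v)$. As $P$ is symmetric, on $\GG$ the spectral theorem gives
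\begin{align}
|P^k(u,v)-1/n|&\le\lambda^k,\label{eq:mix}\\
\ip f{P^kf}&\le n\bar f^{\,2}+\lambda^k\|f\|^2,\label{eq:quad}\\
\ip f{(I-P)f}&\ge(1-\lambda)\|f-\bar f\|^2.\label{eq:gap}
\end{align}

\section{Hitting times and energy}
In this section $G$ is a fixed graph for which $\GG$ holds. Let $K=\lceil300\log n\rceil$, so that $\lambda^K\le n^{-3}$.

Mark an edge of the infinite cubic tree, and start a simple random walk at one of its ends. Let $c$ be the expected number of $k\in\{0,\dots,K-1\}$ for which the walk is at an end of the marked edge after $k$ steps. At each step the distance from this edge increases with probability $2/3$. So from distance one the walk returns to distance zero with probability $1/2$, and from distance zero it returns with probability $\frac13+\frac23\cdot\frac12=\frac23$. The expected total number of visits is therefore $3$. By Hoeffding's inequality, the distance is zero after $k$ steps with probability at most $e^{-k/18}$. Thus
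\begin{equation}\label{eq:c}
c=3-O(n^{-2}).
\end{equation}

Define the \emph{potential} and the \emph{energy} of the red edges at time $t$ by
\[
\psi_t=\sum_{k=0}^{K-1}P^kd_t,\qquad Q_t=\ip{d_t}{\psi_t}-2rc.
\]

\begin{lemma}\label{lem:hitting}
We have $Q_0\ge Q_1\ge\dots\ge Q_m=0$. Moreover, for $1\le t<m$ and large $n$,
\[
\Big|h_t-\frac mr\Big|\le\frac nr\,\EG{Q_{t-1}-Q_{t+1}\mid W(t)}+O(1/n).
\]
\end{lemma}
\begin{proof}
Let $v\in S(t)$. The cubic tree is the universal cover of $G$, and we may choose the covering map to send the starting vertex to $v$ and the marked edge to a red edge at $v$. The walk on the tree projects to a simple random walk from $v$, and both ends of the marked edge project into $S(t)$, where $d_t\ge1$. Hence $\psi_t(v)\ge c$ for all $v\in S(t)$.

Write $a=a_{t+1}$ and $b=b_{t+1}$, so that $d_t-d_{t+1}=\mathbf 1_a+\mathbf 1_b$. By the symmetry of $P$,
\begin{align*}
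Q_t-Q_{t+1}&=\ip{d_t-d_{t+1}}{\psi_t+\psi_{t+1}}-2c\\
&=(\psi_t(a)-c)+(\psi_t(b)-c)+\psi_{t+1}(a)+\psi_{t+1}(b).
\end{align*}
All four terms are nonnegative. This proves the first assertion. Applied at $t$ and at $t-1$, it also gives
\begin{equation}\label{eq:drops}
0\le\psi_t(a_{t+1})-c\le Q_t-Q_{t+1},\qquad 0\le\psi_t(b_t)\le Q_{t-1}-Q_t.
\end{equation}

Next, $(P-I)\psi_t=P^kd_t-d_t$ with $k=K$. Outside $S(t)$ this equals $\frac{2r}n(1+O(n^{-2}))$, by \eqref{eq:mix}. In other words, $\psi_t$ increases by this much in expectation at every step of the simple random walk from $b_t$, until that walk stops at $a_{t+1}$. The increments are bounded and the hitting time has finite mean, so optional stopping gives
\[
\EG{\psi_t(a_{t+1})\mid W(t)}-\psi_t(b_t)=\frac{2r}n\,(1+O(n^{-2}))\,h_t.
\]
By \eqref{eq:drops}, the left side differs from $c$ by at most $\EG{Q_{t-1}-Q_{t+1}\mid W(t)}$. Now solve for $h_t$, and use \eqref{eq:c} and $3n/(2r)=m/r$.
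\end{proof}

\section{Deleting a once-visited vertex}
We now use the randomness of $G$ to show that the energy is small. Let $W$ be a possible value of $W(t)$, and let $\nu_i\in\{1,2,3\}$ be the number of points from which the walk chooses at step $i$ of $W$. For $W(t)=W$ to occur, the matching must contain $t$ specified pairs and the walk must make the specified choices. So
\begin{equation}\label{eq:weight}
\Prob{W(t)=W}=\prod_{j=1}^t\frac1{3n-2j+1}\ \prod_i\frac1{\nu_i}.
\end{equation}
The $\nu_i$ depend only on $W$, so given $W(t)$ the matching of the red points is uniformly random. If no visited vertex has a red point, then time $t+1$ is never reached. Otherwise the walk follows blue edges until it selects a red point, whose partner is uniform among the other $3n-2t-1$ red points. In that case
\begin{equation}\label{eq:new}
\Prob{b_{t+1}=v\mid W(t)}=\frac3{3n-2t-1}\qquad\text{for each unvisited vertex $v$.}
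\end{equation}
It follows that, for $t<m$,
\begin{equation}\label{eq:U}
\E{U(t)}\le n\exp\Big\{-\sum_{j=0}^{t-1}\frac3{3n-2j-1}\Big\}\le n\bfrac{2r+1}{3n+1}^{3/2}\le\frac{r^{3/2}}{n^{1/2}}.
\end{equation}

Fix an integer $L\ge0$. Call a red edge \emph{crowded} if one of its ends is within distance $L$ of an end of another red edge. Let $N_L(t)$ be the number of crowded edges at time $t$.

\begin{lemma}\label{lem:delete}
Uniformly for $2\le t<m$ and $L\ge0$, we have $\E{N_L(t)}=O(1+2^Lr^{3/2}n^{-1/2})$.
\end{lemma}
\begin{proof}
Consider a visited vertex $v\in S(t)\setminus\{v_0,b_t\}$. The first passage through $v$ uses two of its points, and a second passage would use the third. So $v$ has been visited exactly once, and $d_t(v)=1$. Let $Y$ be the set of such vertices that are joined to another vertex of $S(t)$ by a blue path of length at most $L$. Note that $Y$ is determined by $W(t)$.

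Given a crowded edge $e$, take a shortest path from the ends of $e$ to the ends of the other red edges. By minimality it contains no red edge. It has length zero only if its first vertex has at least two red points. So its first vertex is in $Y$, or is unvisited, or is one of $v_0,b_t$. Hence
\begin{equation}\label{eq:NY}
N_L(t)\le3\,(|Y|+U(t)+2).
\end{equation}

Now $\E{|Y|}$ is the sum of $\Prob{W(t)=W}$ over the pairs $(W,v)$ with $v\in Y(W)$. For such a pair, let $y,y'\in\PP(v)$ be the points through which $W$ enters and leaves $v$, and delete them:
\[
W=(\dots,x,y,y',x',\dots)\quad\longmapsto\quad W'=(\dots,x,x',\dots).
\]
The edges $\{x,y\}$ and $\{y',x'\}$, each crossed only once, become one edge $f=\{x,x'\}$, which may be a loop. Before each step of $W'$, the red points outside $\PP(v)$ are the same as before the corresponding step of $W$. So $W'$ is a possible value of $W(t-1)$ in which $v$ is unvisited, and its factors $\nu_i$ are those of $W$, except that the factor $2$ at $v$ is missing. By \eqref{eq:weight},
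\begin{equation}\label{eq:ratio}
\Prob{W(t)=W}=\frac{\Prob{W(t-1)=W'}}{2(2r+1)}.
\end{equation}

To recover $(W,v)$ from $W'$ it is enough to specify $v$, $(y,y')$ and $f$. The vertex $v$ is one of the $U(t-1)$ vertices not visited by $W'$, and there are $6$ choices for $(y,y')$. Since $v\in Y(W)$, some end of $f$ is joined by a blue path of $W'$, of length less than $L$, to a vertex with a red point. There are at most $2r+2$ vertices with a red point in $W'$, and each allows at most $3\cdot2^L$ choices of $f$. Summing \eqref{eq:ratio} gives
\[
\E{|Y|}\le\frac{6\cdot3\cdot2^L(2r+2)}{2(2r+1)}\,\E{U(t-1)}\le12\cdot2^L\,\E{U(t-1)}.
\]
The lemma follows from \eqref{eq:U} and \eqref{eq:NY}.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\alpha=1/300$. Uniformly for $1\le r\le n$,
\[
\frac{\E{\indG Q_t}}r=O\left(r^{-\alpha}+\bfrac rn^{\alpha}+\frac{r\log n}n\right).
\]
\end{lemma}
\begin{proof}
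Let $q=\min\{r,n/r\}$ and $L=\lfloor\frac14\log_2q\rfloor<K$. We split $\ip{d_t}{\psi_t}=\sum_{k<K}\ip{d_t}{P^kd_t}$ at $k=L$.

To the terms with $k\le L$, each of the $2r$ red points contributes $\sum_{k\le L}P^kd_t(v)$, where $v$ is its vertex. This is always at most $3(L+1)$. It is at most $c$ if the edge of the point is not crowded and the $L$-ball of $v$ has no cycle, because the first $L$ steps from $v$ are then those of the walk on the tree with one marked edge. There are at most $2N_L(t)+3Z_L$ other red points.

For the terms with $k>L$ we use \eqref{eq:quad}, with $\bar d_t=2r/n$ and $\|d_t\|^2\le6r$. Altogether, on $\GG$,
\[
Q_t\le3(L+1)\big(2N_L(t)+3Z_L\big)+\frac{6r\lambda^L}{1-\lambda}+\frac{4Kr^2}n.
\]
By Lemma \ref{lem:delete} and Lemma \ref{lem:graph}(iii),
\[
\E{2N_L(t)+3Z_L}=O\big(2^Lr^{3/2}n^{-1/2}+4^L\big)=O(rq^{-1/4}).
\]
Finally, $(L+1)q^{-1/4}$ and $\lambda^L$ are both $O(q^{-\alpha})$, since $\frac14\log_2(1/\lambda)>\alpha$.
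\end{proof}

\section{Calculating the cover times}\label{sec:cover}
Let $R=\lceil n/\sqrt{\log n}\rceil$ and $t_1=m-R$. We prove Lemma \ref{lem:edges} by splitting the sum $A$ at $t_1$.

\subsection{Early stages}
Suppose that $\GG$ holds, and let $S$ be a nonempty set of vertices. We begin with a standard bound. The function $H=H_S$ vanishes on $S$, and $(I-P)H=1$ outside $S$. By \eqref{eq:gap},
\[
n\bar H=\ip H{(I-P)H}\ge(1-\lambda)\|H-\bar H\|^2\ge(1-\lambda)|S|\bar H^2,
\]
and so $\sum_vH_S(v)=n\bar H\le100n^2/|S|$.

For $t<t_1$ we have $S(t)\supseteq S(t_1)$, and hence $h_t\le H_{S(t_1)}(b_t)$. Also $|S(t_1)|\ge2R/3$. A vertex occurs at most four times among $b_0,b_1,\dots$, once as the start and once for each of its points. So for every outcome of the walk,
\begin{equation}\label{eq:early}
\sum_{t<t_1}\Big|h_t-\frac mr\Big|\le4\sum_vH_{S(t_1)}(v)+\frac{m^2}R=O\bfrac{n^2}R=O(n\sqrt{\log n}).
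\end{equation}

\subsection{Later stages: Proof of Lemma \ref{lem:edges}}
Put $\bar Q_t=\E{\indG Q_t}\ge0$. By Lemma \ref{lem:hitting},
\[
\E{\indG\sum_{t=t_1}^{m-1}\Big|h_t-\frac mr\Big|}\le n\sum_{t=t_1}^{m-1}\frac{\bar Q_{t-1}-\bar Q_{t+1}}{m-t}+O(1).
\]
Collecting the coefficient of each $\bar Q_t$ and applying Lemma \ref{lem:energy},
\begin{align*}
\sum_{t=t_1}^{m-1}\frac{\bar Q_{t-1}-\bar Q_{t+1}}{m-t}
&\le\frac{\bar Q_{t_1-1}}R+\frac{\bar Q_{t_1}}{R-1}+\sum_{r=2}^{R-1}\frac{2\bar Q_{m-r}}{r^2-1}\\
&=O\left(1+\frac{R\log n}n+\sum_{r=1}^R\Big(\frac1{r^{1+\alpha}}+\frac{r^{\alpha-1}}{n^\alpha}+\frac{\log n}n\Big)\right)=O(\sqrt{\log n}).
\end{align*}
Together with \eqref{eq:early}, this proves Lemma \ref{lem:edges}.\qed

\subsection{The vertex cover time: Proof of Lemma \ref{lem:vertices}}
This is the coupon collector calculation in martingale form. Let $\sigma\le m$ be the first time at which either $U(t)=0$ or no visited vertex has a red point. For $t<\sigma$ put $I_t=U(t)-U(t+1)\in\{0,1\}$. By \eqref{eq:new}, $\E{I_t\mid W(t)}=3U(t)/(3n-2t-1)$. So
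\[
M_j=\sum_{t<\min\{j,\sigma\}}\left(\frac{I_t}{U(t)}-\frac3{3n-2t-1}\right)
\]
is a martingale with respect to $(W(j))$, stopped at $\sigma$. The values of $U(t)$ at the times with $I_t=1$ are distinct. Doob's inequality and the orthogonality of martingale increments therefore give
\[
\E{\max_jM_j^2}\le4\,\E{M_m^2}\le4\,\E{\sum_{t<\sigma}\frac{I_t}{U(t)^2}}\le4\sum_{k\ge1}\frac1{k^2}<7.
\]
If $G$ is connected then $\sigma=\tau_n$, and for every $s$,
\[
\sum_{t<\tau_s}\frac{I_t}{U(t)}=\sum_{k=n-s+1}^{n-1}\frac1k=\log\bfrac n{n-s+1}+O(1).
\]
Also $\frac{3n}{3n-2t-1}=\frac mr+O(n/r^2)$, and these errors sum to $O(n)$. Hence, on $\GG$,
\[
nM_{\tau_s}=n\log\bfrac n{n-s+1}-\sum_{t<\tau_s}\frac m{m-t}+O(n).
\]
Thus $B\le n\max_j|M_j|+O(n)$ on $\GG$, and $\E{\indG B}=O(n)$.\qed

\end{document}
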